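# A Partition Relation for Triples Which Cardinal Arithmetic Does Not Decide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two forcing extensions with the same values of $2^{\aleph_n}$, strictly increasing and above $\aleph_\omega$ for $n\ge 1$. The relation $\sum_n 2^{\aleph_n}\to(\aleph_\omega,4)^3$, conjectured by Hajnal, holds in one and fails in the other. The first forcing is a version of the "many cardinals" forcing of [ShSt608] in which the sets restraining the growth of a condition are themselves chosen generically.

## §0. INTRODUCTION

In [Sh40], answering Problem 3 of the Erdős–Hajnal list [EH], Shelah proved:

$$\text{if }\ \aleph_\omega<2^{\aleph_{n(0)}}<2^{\aleph_{n(1)}}<\cdots,\ \text{ then }\ \sum_{n<\omega}2^{\aleph_n}\to(\aleph_\omega)^2_2 .$$

That paper records Hajnal's conjecture that the same hypothesis gives

$$\sum_{n<\omega}2^{\aleph_n}\to(\aleph_\omega,4)^3 .$$

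The number 4 cannot be raised (Remark 2). We know of no earlier consistency result on this relation, in either direction, under the stated hypothesis. We show that the hypothesis does not decide it, and neither do the exact values of the $2^{\aleph_n}$.

A homogeneous set has to be assembled from pieces of size $\aleph_n$, and making the pieces cohere is a polarized partition problem below $2^{\aleph_1}$. Such problems are the subject of [ShSt608]. There a power set is enlarged by a forcing whose extensions split, at many cardinals, into a closed "pure" part and a small "apure" part. A single condition is then copied along a system of isomorphic models. We use both ideas.

We assume, in $V$:

(A) GCH;

(B) $\aleph_\omega<\lambda_1<\lambda_2<\cdots$ are regular, and $\lambda=\sup_n\lambda_n$.

Both extensions will satisfy:

(C) $2^{\aleph_0}=\aleph_1$, and $2^{\aleph_n}=\lambda_n$ for $1\le n<\omega$.

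Under (C), Hajnal's hypothesis holds and $\sum_n2^{\aleph_n}=\lambda$. The forcing $\mathbf P$ is defined in §1, where (a) below is proved. Items (b), (c) and (d) occupy §§2, 3 and 4.

**Theorem.** *Assume (A) and (B). There are $\sigma$-closed forcings $\mathbf P$ and $\mathbf P'$ which preserve cofinalities and force (C), such that:*

*(a) In $V^{\mathbf P}$, for $1\le k<\omega$, every unbounded subset of $\omega_{k+1}$ has a subset of size $\aleph_k$ which lies in $V$.*

*(b) In $V^{\mathbf P}$, for $1\le k<\omega$ and $\mu<\lambda$, there is $\Lambda<\lambda$ with the following property. Given $\aleph_k$ graphs on $\Lambda$, there is $D\subseteq\Lambda$ of size $\mu$ such that each graph either has no edge in $D$, or has an edge in every subset of $D$ of size $\aleph_{\omega+2}$.*

*(c) In $V^{\mathbf P}$, $\lambda\to(\aleph_\omega,4)^3$.*

*(d) In $V^{\mathbf P'}$, $\lambda\not\to(\aleph_\omega,4)^3$.*

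**Remarks.**

1. The relation $\lambda\to(\kappa,n)^3$ says that every $c:[\lambda]^3\to2$ has a 0-homogeneous set of size $\kappa$ or a 1-homogeneous set of size $n$. The simplest instance of the Theorem has $\lambda_n=\aleph_{\omega+n}$ and $\lambda=\aleph_{\omega+\omega}$. No large cardinals are used.

2. Hajnal's hypothesis implies $\sum_n2^{\aleph_n}\not\to(\aleph_\omega,5)^3$. For this known fact, use the coloring of (4.3), but give color 1 to all the triples considered in its second clause.

3. The forcing of [ShSt608], which extends [Sh276] and is developed further in [Sh918], has to be changed for our purpose. Its classes are fixed in advance, and only a few of those already met may grow. When many cardinals are involved, one condition can meet very many classes. Above it the forcing adds an ordinary Cohen function on those classes, and this contradicts (a). We allow many classes to grow at once, and let the conditions impose new restraints. No theorem of [ShSt608] is assumed.

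4. Item (a) is a "stick" principle. Obtaining such principles by limiting the growth of conditions is also the method of [FSS]. The system in (2.1) is of the kind used in [Sh289] and [ShSt608]; compare the double $\Delta$-systems of [T]. The choice of the points $a_n$ in (3.2) comes from [Sh40]. The forcing in (4.1) is a simultaneous version of Baumgartner's forcing for strongly almost disjoint families [B].

5. Item (d) is also consistent with $\aleph_\omega<2^{\aleph_0}<2^{\aleph_1}<\cdots$, by using Cohen reals in (4.2). Our proof of (c) uses CH, and we do not know whether the positive relation is consistent with that stronger hypothesis.

6. We write $p\le q$ when $q$ is the stronger condition. Besides standard facts on forcing, $\Delta$-systems and pressing down, we use Ramsey's theorem, the relation $\tau\to(\tau,3)^2$ for infinite $\tau$, and the Erdős–Rado theorem in the form $\mu^{+4}\to(\mu^+)^4_\mu$ under GCH. See [EHMR].

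## §1. THE FORCING

We first isolate the property which makes both of our forcings preserve cardinals. We then define $\mathbf P$ and prove a strong form of that property for it.

**(1.1) Context and Preliminaries.** Let $k\ge1$, and let $\mathbf Q=\mathbf Q_{\le k}\times\mathbf Q_{>k}$ be a forcing. Given $p\in\mathbf Q$, consider the following game of length $\omega_{k+1}$. At stage $\xi$, Player I plays $s_\xi$ and Player II plays $t_\xi\ge s_\xi$. Player I must arrange that

- $s_0\ge p$ and the $s_\xi$ are increasing;
- $s_{\xi+1}$ extends the $\mathbf Q_{>k}$-part of $t_\xi$.

Player I wins if he can always move and, for some $I\subseteq\omega_{k+1}$ of size $\aleph_{k+1}$, the $t_\xi$ $(\xi\in I)$ are pairwise compatible. We say that $(*)_k$ holds if $|\mathbf Q_{\le k}|\le\lambda_k$ and Player I has a winning strategy for every $p$.

**(1.2) Lemma.** *Suppose $\mathbf Q$ is $\sigma$-closed and $\aleph_{\omega+2}$-c.c., and has a decomposition satisfying $(*)_k$ for each $k\ge1$. Then $\mathbf Q$ preserves cofinalities and CH, and forces $2^{\aleph_k}\le\lambda_k$. Every $\omega_k$-sequence of ordinals in the extension lies in the extension by $\mathbf Q_{\le k}$.*

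*Proof.* Let $\dot h$ name a function from $\omega_k$ to the ordinals, and let Player I follow his strategy from $p$. For as long as possible, Player II chooses $\gamma_\xi<\omega_k$ and $t_\xi\ge s_\xi$ deciding $\dot h(\gamma_\xi)$, with $t_\xi$ incompatible with every earlier $t_\eta$ for which $\gamma_\eta=\gamma_\xi$. This cannot go on for $\omega_{k+1}$ stages, since two members of $I$ would have the same $\gamma$.

So at some stage $\xi$, for every $\gamma$, the set $\{t_\eta:\eta<\xi,\ \gamma_\eta=\gamma\}$ is predense above $s_\xi$. Hence $s_\xi$ forces the range of $\dot h$ into a set from $V$ of size at most $\aleph_k$. Together with $\sigma$-closure, this preserves cofinalities up to $\aleph_{\omega+1}$. The chain condition preserves the rest.

Moreover, $s_\xi$ extends the $\mathbf Q_{>k}$-parts of all these $t_\eta$. So it forces that $\dot h$ is computed from the $\mathbf Q_{\le k}$-generic and the list of triples ($\gamma_\eta$, the $\mathbf Q_{\le k}$-part of $t_\eta$, the decided value). For functions into 2 there are at most $\lambda_k^{\aleph_k}=\lambda_k$ such lists. ∎

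**(1.3) Definition.** Let $\Omega$ be the disjoint union of sets $\Omega_n$ $(n\ge1)$ with $|\Omega_n|=\lambda_n$. The points of $\Omega_n$ have *type* $n$. Put $\Omega_{\le m}=\bigcup_{n\le m}\Omega_n$.

For $m\ge1$, an *$m$-base* is a family $\mathcal A$ of at most $\aleph_\omega$ subsets of $\Omega_{\le m}$, each of size at most $\aleph_m$, such that every point lies in at most $\aleph_m$ members of $\mathcal A$. It generates an *$m$-ideal*, consisting of the subsets of $\Omega_{\le m}$ covered by fewer than $\aleph_m$ sets, each a singleton or a member of $\mathcal A$.

**(1.4) Definition.** A condition of $\mathbf P$ is $p=(f^p,(\mathcal I^p_m:m\ge1))$, where $f^p$ is a partial function from $\Omega$ to 2 of size at most $\aleph_\omega$, and each $\mathcal I^p_m$ is an $m$-ideal.

The *data of $p$ below $m$ on $Y$* are $f^p\restriction Y$ and the traces $\mathcal I^p_n\cap\mathcal P(Y)$ for $n<m$.

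We put $p\le q$ if $f^p\subseteq f^q$, $\mathcal I^p_m\subseteq\mathcal I^q_m$ for all $m$, and there are sets $Z_1\subseteq Z_2\subseteq\cdots$ of size at most $\aleph_\omega$, called *witnesses*, such that for every $m$:

(i) $p$ and $q$ have the same data below $m$ on $\Omega\setminus Z_m$;

(ii) $|A\cap Z_m|<\aleph_m$ for all $A\in\mathcal I^p_m$.

**(1.5) Remarks.**

1. A member of $\mathcal I^p_m$ is a restraint. Inside it, the function and the lower restraints may change at fewer than $\aleph_m$ points. It suffices to check (ii) on a base.

2. An ideal is determined by its traces on $Y$ and on $\Omega\setminus Y$, and traces of two $m$-ideals on these two sets can be glued into an $m$-ideal. This is why conditions carry ideals rather than bases.

3. Let $p\restriction Y$ be obtained by restricting $f^p$ to $Y$ and intersecting the members of the bases with $Y$. We say that $Y$ *supports* $p$ if $p=p\restriction Y$, and write $\mathbf P\restriction Y$ for the set of such $p$. For each $p$ fix a support $\operatorname{supp}(p)$ of size at most $\aleph_\omega$.

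**(1.6) Proposition.**

*(a) $\mathbf P$ is a $\sigma$-closed partial order.*

*(b) For $Y\subseteq\Omega$, restriction gives $\mathbf P\cong(\mathbf P\restriction Y)\times(\mathbf P\restriction(\Omega\setminus Y))$. A type-preserving bijection $Y\to Y'$ induces $\mathbf P\restriction Y\cong\mathbf P\restriction Y'$.*

*(c) Two conditions with the same restriction to the intersection of their supports are compatible.*

*(d) A set of size at most $\aleph_{\omega+1}$ supports at most $\aleph_{\omega+1}$ conditions. Also $|\mathbf P\restriction\Omega_{\le k}|=\lambda_k$, and $\mathbf P$ is $\aleph_{\omega+2}$-c.c.*

*Proof.* For transitivity, take unions of witnesses. For a countable increasing sequence, take unions of the functions, the bases and the witnesses; (ii) survives because $\aleph_m$ is regular and uncountable. Item (b) follows from (1.5)(2), by splitting and joining witnesses. Item (c) follows from (b), since the trivial condition is below every condition. The counts in (d) follow from GCH. The chain condition follows from them, from (c), and from the $\Delta$-system lemma. ∎

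The next Lemma is the main point of this section.

**(1.7) Lemma.** *For $k\ge1$, $(*)_k$ holds for $\mathbf P$, with $\mathbf P_{\le k}=\mathbf P\restriction\Omega_{\le k}$. Moreover, Player I can ensure that $\{t_\xi:\xi\in I\cap\zeta\}$ has an upper bound for every $\zeta<\omega_{k+1}$.*

*Proof.* Along with $s_\xi$, Player I constructs

- bases $\mathcal A^\xi_m$ of $\mathcal I^{s_\xi}_m$, increasing with $\xi$;
- for $n\ge k$, sets $F^\xi_n\subseteq\Omega_{\le k}$ belonging to $\mathcal I^{s_\xi}_n$, increasing and continuous in $\xi$.

In particular $|F^\xi_n|\le\aleph_n$. He starts with $s_0=p$ and $F^0_n=\emptyset$.

*Successor stages.* Let $(Z_m)$ witness $s_\xi\le t_\xi$. Define the *pure part* $r_\xi$ of $t_\xi$ to be $t_\xi$ with its data below $k$ on $F^\xi_k$ replaced by those of $s_\xi$. Then $s_\xi\le r_\xi$, with witnesses $Z_m\setminus F^\xi_k$ for $m\le k$ and $Z_m$ for $m>k$. Put

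$$d_\xi=Z_k\cap F^\xi_k,\qquad T_\xi=(Z_k\cap\Omega_{\le k})\setminus F^\xi_k .$$

By (1.4)(ii), $|d_\xi|<\aleph_k$ and $|T_\xi\cap F^\xi_{n+1}|\le\aleph_n$ for $n\ge k$. The conditions $r_\xi$ and $t_\xi$ differ only in their data below $k$ on $d_\xi$. These data are the *apure part* of $t_\xi$.

For $Y\subseteq\Omega_{\le k}$, let $\operatorname{cl}(Y)$ be the union of $Y$ and all members of $\bigcup_{m\le k}\mathcal A^\xi_m$ which meet $Y$. Then $|\operatorname{cl}(Y)|\le|Y|+\aleph_k$. Write $T_\xi=\bigcup_{n\ge k}Y_n$ with $|Y_n|\le\aleph_n$, and put

$$F^{\xi+1}_n=F^\xi_n\cup\operatorname{cl}\bigl(Y_n\cup(T_\xi\cap F^\xi_{n+1})\bigr).$$

Let $s_{\xi+1}$ be $r_\xi$ with $F^{\xi+1}_n$ added to the $n$-th ideal, for every $n\ge k$. Then $r_\xi\le s_{\xi+1}$, with witnesses $\bigcup_{k\le n<m}F^{\xi+1}_n$, which are empty for $m\le k$. Let $(Z^\xi_m)$ be the resulting witnesses for $s_\xi\le s_{\xi+1}$. Note that $s_{\xi+1}$ and $t_\xi$ have the same restriction to $\Omega\setminus\Omega_{\le k}$.

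For $m\ge k$, obtain $\mathcal A^{\xi+1}_m$ by adding a base of $\mathcal I^{s_{\xi+1}}_m$ to $\mathcal A^\xi_m$. For $m<k$, add only the intersections with $T_\xi$ of the members of such a base. This suffices, since the ideal has not changed outside $T_\xi$.

**Claim.** *Let $A$ be a singleton or a member of $\mathcal A^\eta_m$, where $m\le k$. Then $A$ meets $T_\xi$ for only finitely many $\xi\ge\eta$.*

*Proof of Claim.* Let the rank of $A$ at $\xi$ be the least $n$ with $A\subseteq F^\xi_n$, or $\omega$ if there is none. It never increases. Suppose $A$ meets $T_\xi$. The rank is not $k$, because $T_\xi\cap F^\xi_k=\emptyset$. If it is $n+1$, then $A$ meets $T_\xi\cap F^\xi_{n+1}$, so $A\subseteq F^{\xi+1}_n$. If it is $\omega$, then $A$ meets some $Y_n$, so $A\subseteq F^{\xi+1}_n$. Thus the rank drops each time. ∎

*Limit stages.* At a limit $\delta<\omega_{k+1}$, take the unions of the functions, of the bases, and of the sets $F^\xi_n$. Also add $F^\delta_k$ to the $k$-th base. For $n>k$, the set $F^\delta_n$ is already in the generated ideal.

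These unions are bases. For $m\ge k$ this holds because $|\delta|\le\aleph_k$. For $m<k$, a point acquires new base members only at stages when it lies in $T_\xi$, and by the Claim there are finitely many of these.

For $\eta<\delta$, let $U_m=\bigcup_{\eta\le\xi<\delta}Z^\xi_m$, with $F^\delta_k$ added when $m>k$. We check that these sets witness $s_\eta\le s_\delta$. By induction on the stage, the data below $m$ outside $U_m$ remain those of $s_\eta$, which gives (i). For $m>k$, (ii) follows from the regularity of $\aleph_m$. For $m\le k$, a member of $\mathcal A^\eta_m$ meets only finitely many of the $Z^\xi_m$, by the Claim, and meets each in fewer than $\aleph_m$ points.

So the construction continues through $\omega_{k+1}$. It also shows:

(†) if $\xi<\zeta$, then $r_\xi\le s_\zeta$, with witnesses which are disjoint from $F^\xi_k$ for $m\le k$.

*The set $I$.* If $\operatorname{cf}\xi=\omega_k$, then $d_\xi\subseteq F^\eta_k$ for some $\eta<\xi$. By GCH, $F^\eta_k$ has at most $\aleph_k$ subsets of size less than $\aleph_k$. On such a subset there are at most $2^{\aleph_{k-1}}=\aleph_k$ possible data below $k$, since at most $\aleph_{k-1}$ members of the relevant bases meet it. By pressing down, there is a stationary $I$ on which $d_\xi$ is a fixed set $d$ and the apure part of $t_\xi$ is constant.

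For a condition $s$, let $s^*$ be $s$ with its data below $k$ on $d$ replaced by these constant data. Then $r_\xi^*=t_\xi$ for $\xi\in I$.

Let $\xi\in I\cap\zeta$. The witnesses in (†) also witness $r_\xi^*\le s_\zeta^*$. The inclusions and (i) are checked separately on $d$ and off $d$. The ideals at levels $m\ge k$ are unchanged by $*$. If $m<k$ and $A\in\mathcal I^{r_\xi^*}_m$, then $A\setminus d\in\mathcal I^{r_\xi}_m$, and the $m$-th witness misses $d$. Hence $s^*_\zeta$ is the required upper bound. ∎

**(1.8) Proposition.** *$\mathbf P$ preserves cofinalities, and forces (C) and item (a) of the Theorem.*

*Proof.* By (1.2), (1.6) and (1.7), only $2^{\aleph_n}\ge\lambda_n$ and (a) remain.

Split $\Omega_n$ into $\lambda_n$ pieces of size $\aleph_{\omega+1}$. Given a condition and a piece, choose a subset $A$ of the piece, of size $\aleph_n$, disjoint from the support. Adding $A$ to the $n$-th ideal gives an extension. Every further extension assigns values to fewer than $\aleph_n$ points of $A$, while finitely many new values can always be assigned. Enumerate each such $A$ in $V$ in type $\omega_n$. By density, the generic function restricted to such sets yields distinct elements of ${}^{\omega_n}2$ for distinct pieces.

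For (a), suppose $p$ forces that $\dot X\subseteq\omega_{k+1}$ is unbounded. In the game from $p$, let Player II choose $t_\xi$ forcing $\alpha_\xi\in\dot X$, for some $\alpha_\xi\ge\xi$. Choose $\zeta$ so that $\{\alpha_\xi:\xi\in I\cap\zeta\}$ has size $\aleph_k$. The upper bound given by (1.7) forces this set into $\dot X$. ∎

## §2. DECIDING MANY GRAPHS

We prove item (b). Fix $k$, and put $\chi=\aleph_{\omega+1}$. We may assume that $\mu<\lambda$ is regular and greater than $\lambda_k+\chi^+$. Let $\Lambda=\mu^{+4}<\lambda$, and let $\dot L_\gamma$ $(\gamma<\omega_k)$ name graphs on $\Lambda$.

### (2.1) The system

**Proposition.** *In $V$ there are $W\subseteq\Lambda$ of order type $\mu$ and pairwise disjoint sets $N_u\subseteq\Omega$ $(u\in[W]^{\le2})$ of size at most $\chi$ with the following properties. Write $N(s)=\bigcup_{u\subseteq s}N_u$ and $N_y=N_{\{y\}}$.*

*(1) For $s\in[W]^2$ and $\gamma<\omega_k$, there is a maximal antichain $\mathcal C_{s,\gamma}\subseteq\mathbf P\restriction N(s)$ of conditions deciding "$s\in\dot L_\gamma$".*

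*(2) There is a commuting system of type-preserving bijections $h_{y,z}:N_y\to N_z$. For $s=\{y<y'\}$ and $s'=\{z<z'\}$, the maps $\mathrm{id}_{N_\emptyset}$, $h_{y,z}$, $h_{y',z'}$ extend to a type-preserving bijection $N(s)\to N(s')$. It carries each $\mathcal C_{s,\gamma}$ to $\mathcal C_{s',\gamma}$ and respects the decisions.*

*(3) $N_y\cap\Omega_{\le k}=\emptyset$ for all $y\in W$.*

*Proof.* For every $s\in[\Lambda]^2$ choose the antichains, and choose an injection $e_s:\chi\to\Omega$ whose range supports all their members. Color a four-element set by recording, for the pairs $s,s'$ inside it:

- the types of the points $e_s(i)$;
- the pullbacks under $e_s$ of the antichains, with their decisions;
- all equalities $e_s(i)=e_{s'}(j)$.

There are at most $2^\chi\le\mu$ colors. Let $W_0$ be homogeneous of order type $\mu$, and let $W$ consist of its elements in nonzero limit positions. For $y\in W$, let $y^+$ and $y^{++}$ be the next two elements of $W_0$.

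By homogeneity, for each $i$, changing the smaller element of $s$ either always changes $e_s(i)$ or never does. The same holds for the larger element. Let $u(s,i)\subseteq s$ consist of the elements on which $e_s(i)$ depends in this sense.

We claim that if $s,s'\in[W]^2$ and $e_s(i)=e_{s'}(j)$, then $u(s,i)=u(s',j)$. Suppose $y\in u(s,i)\setminus u(s',j)$. If $y\in s'$, replace it there by $y^{++}$; this does not change $e_{s'}(j)$. Now replace $y$ in $s$ by $y^+$. The relative order of the two pairs is unchanged, so the equality persists. Thus $e_s(i)$ has not changed, contradicting $y\in u(s,i)$.

Let $N_u$ be the set of all $e_s(i)$ with $s\in[W]^2$ and $u(s,i)=u$. These sets are pairwise disjoint by the claim. Now discard the least element of $W$. For $\alpha<y,z<\beta$, the map $h_{y,z}$ sends $e_{\{y,\beta\}}(i)$ to $e_{\{z,\beta\}}(i)$ and $e_{\{\alpha,y\}}(j)$ to $e_{\{\alpha,z\}}(j)$, whenever these points are in $N_y$. Homogeneity makes it a well-defined bijection. Together with the maps $e_{s'}\circ e_s^{-1}$, this gives (1) and (2).

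A point of $N_y$ has $\mu$ distinct copies of the same type, and $\mu>|\Omega_{\le k}|$. This gives (3). ∎

### (2.2) Copying one condition

Let $G$ be generic, and let $V_0=V[G\restriction N_\emptyset]$. Fix $y_0\in W$ and put $\mathbf R=\mathbf P\restriction N_{y_0}$. For $t\in\mathbf R$, let $t[y]$ be its copy under $h_{y_0,y}$.

In $V_0$, call $t$ *$\gamma$-empty* if, for $s=\{y<y'\}\in[W]^2$, there is no $r\in\mathbf P\restriction N(s)$ such that

$$r\restriction N_\emptyset\in G,\qquad r\ge t[y],\ t[y'],\qquad r\Vdash s\in\dot L_\gamma .$$

By (2.1), this does not depend on $s$. If $t$ is $\gamma$-empty and $t[y],t[y']\in G$, then $\{y,y'\}\notin L_\gamma$.

The filter $g=G\restriction N_{y_0}$ is $\mathbf R$-generic over $V_0$. In $V_0[g]$, choose for each $\gamma$ some $t_\gamma\in g$ which either is $\gamma$-empty or has no $\gamma$-empty extension. By (1.2), the sequence $(t_\gamma:\gamma<\omega_k)$ also lies in $V[G\restriction\Omega_{\le k}]$. By (2.1)(3) and mutual genericity, it therefore lies in $V_0$.

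So some $t\in g$ forces over $V_0$ that all the $t_\gamma$ belong to the $\mathbf R$-generic. Put

$$D=\{y\in W:t[y]\in G\}.$$

Each $G\restriction N_y$ is generic over $V_0$, so $y\in D$ implies $t_\gamma[y]\in G$ for all $\gamma$. By density, $D$ meets every subset of $W$ of size $\chi$ from $V$. Hence $|D|=\mu$. If $t_\gamma$ is $\gamma$-empty, then $L_\gamma$ has no edge in $D$. The other case is covered by the following.

**Claim.** *If $t_\gamma$ has no $\gamma$-empty extension, then every subset of $\{y:t_\gamma[y]\in G\}$ of size $\chi^+$ contains an edge of $L_\gamma$.*

*Proof.* Suppose $p$ forces that $t_\gamma$ has no $\gamma$-empty extension, and that $\dot E$ is a counterexample. In $V$, for $\chi^+$ many $y$, choose $p_y\ge p,\ t_\gamma[y]$ forcing $y\in\dot E$. By (1.6)(d) we may assume that:

- the supports form a $\Delta$-system, and the $p_y$ agree on its root;
- $p_y\restriction N_\emptyset$ is a fixed condition $q$;
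- $p_y\restriction N_y=t'[y]$ for a fixed $t'\ge t_\gamma$.

Say that $y$ *excludes* $y'$ if $\operatorname{supp}(p_y)$ meets $N_{y'}\cup N_{\{y,y'\}}$. Each $y$ excludes at most $\aleph_\omega$ others. So there is a pair $s=\{y<y'\}$ in which neither excludes the other: take $\chi$ of the points, then one which none of them excludes, then one of the $\chi$ which it does not exclude.

Since $p_y$ forces that $t'$ is not $\gamma$-empty, there is $r\in\mathbf P\restriction N(s)$ which extends $q$, $t'[y]$ and $t'[y']$ and forces $s\in\dot L_\gamma$. Thus $r$ extends the restrictions of both $p_y$ and $p_{y'}$ to $N(s)$. Their restrictions to the complement of $N(s)$ are compatible, by (1.6)(c). So $r$, $p_y$ and $p_{y'}$ have a common extension. It forces that $\dot E$ contains an edge, a contradiction. ∎

This proves item (b).

## §3. THE PARTITION RELATION

We work in $V^{\mathbf P}$, using only (C), (a) and (b). By (C), if $\theta<\lambda$ then $\theta^{\aleph_n}<\lambda$ and $\theta^+<\lambda$.

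Fix $c:[\lambda]^3\to2$ with no 1-homogeneous set of size 4. Towards a contradiction, assume that it has no 0-homogeneous set of size $\aleph_\omega$. For $y,y'\notin C$, write $y\equiv_Cy'$ if $c(x,x',y)=c(x,x',y')$ for all distinct $x,x'\in C$. For a graph $L$, an *$L$-piece* is a 0-homogeneous set in which all pairs are edges of $L$.

### (3.1) Small sets which survive a partition

**Lemma.** *Let $\tau$ be infinite and $\chi^\tau=\chi$. Let $L_0,\dots,L_{q-1}$ be graphs on $Y\subseteq\lambda$, each having an edge in every subset of $Y$ of size $\chi$. If $|Y|\ge\chi^{+2q}$, there is a nonempty $S\subseteq Y$, of size at most $\tau$, such that whenever $S=\bigcup_{l<q}S^l$, some $S^l$ contains an $L_l$-piece of size $\tau$.*

*Proof.* We use induction on $q$. For $q=0$, any singleton will do.

Suppose the Lemma holds for $q$. Put $\theta=\chi^{+2q}$ and $L=L_q$, and identify a subset of $Y$ with $\theta^{++}$. For $a<\theta^{++}$ and $C\in[a]^{\le\tau}$, let $Z(a,C)$ be the set of $y\in a\setminus C$ such that $y\equiv_Ca$, the points $y$ and $a$ have the same $L$-neighbors in $C$, and $\{y,a\}\in L$.

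We claim that for some $a$, all the sets $Z(a,C)$ have size at least $\theta$. Otherwise, for each $a$ of cofinality $\theta^+$ there is $C_a$ with $C_a\cup Z(a,C_a)$ bounded in $a$. We have $(\theta^+)^\tau=\theta^+$. By pressing down, $\theta^{++}$ many such $a$ have the same bound, the same $C_a=C$, the same $\equiv_C$-class and the same neighbors in $C$. No two of them are joined in $L$, a contradiction.

Fix such an $a$. For $\zeta<\tau$, apply the induction hypothesis to $L_0,\dots,L_{q-1}$ inside $Z(a,\bigcup_{\varepsilon<\zeta}S_\varepsilon)$, obtaining $S_\zeta$. Put $S=\bigcup_{\zeta<\tau}S_\zeta$, and suppose $S=\bigcup_{l\le q}S^l$. If some $S_\zeta$ misses $S^q$, we are done.

Otherwise choose $y_\zeta\in S_\zeta\cap S^q$. These points are pairwise joined in $L$, and

$$c(y_\varepsilon,y_\zeta,y_\eta)=c(y_\varepsilon,y_\zeta,a)\qquad(\varepsilon<\zeta<\eta).$$

The graph of pairs $\{\varepsilon,\zeta\}$ with $c(y_\varepsilon,y_\zeta,a)=1$ has no triangle, since a triangle together with $a$ would be 1-homogeneous. An independent set of size $\tau$ for this graph gives an $L$-piece inside $S^q$. ∎

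### (3.2) The blocks

Put $\tau_n=\aleph_{n+2}$, $\chi_n=(\aleph_{\omega+2})^{\tau_n}$ and $\mu_n=\chi_n^{+16}$. Choose pairwise disjoint $Z_n\subseteq\lambda$ of increasing regular sizes $\Lambda_n<\lambda$. We require that $\Lambda_n$ be large enough for (b) with $\tau_n$ graphs and $\mu=\mu_n$, and that $\Lambda_n>(\Lambda_{n-1}+2)^{\tau_n}$, where $\Lambda_{-1}=0$.

Choose $a_n\in Z_n$ so that, for every $C\subseteq\bigcup_{m<n}Z_m$ of size at most $\tau_n$, the $\equiv_C$-class of $a_n$ in $Z_n$ has size $\Lambda_n$. This is possible because the union of all smaller classes, over all such $C$, has size less than $\Lambda_n$.

By recursion on $n$ we choose $S_n\subseteq Z_n$ of size $\tau_n$, and a family $\mathcal B_n$ of $\tau_n$ subsets of $S_n$, each of size $\aleph_{n+1}$, such that

(1) every subset of $S_n$ of size $\tau_n$ contains a member of $\mathcal B_n$.

Once $S_n$ is chosen, $\mathcal B_n$ exists by (a) and GCH in $V$.

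To choose $S_n$, let $C_n=\bigcup_{m<n}S_m$. Take $Y_n\subseteq Z_n$ of size $\Lambda_n$ such that

(2) $y\equiv_{C_n}a_n$ for all $y\in Y_n$;

(3) for $x\in C_n$ and $k>n$, the value $c(x,y,a_k)$ does not depend on $y\in Y_n$.

For a pair $e\subseteq Y_n$, put $v(e)=(c(e\cup\{a_k\}):k>n)$. Let $B$ be a finite, possibly empty, union of members of $\bigcup_{m<n}\mathcal B_m$, and let $v$ be a sequence of 0's and 1's. Define a graph on $Y_n$ by

$$L(B,v)=\{e:\ v(e)=v\ \text{ and }\ c(\{x\}\cup e)=0\text{ for all }x\in B\}.$$

By CH there are at most $\tau_n$ of these graphs. Apply (b) to them, obtaining $D_n\subseteq Y_n$ of size $\mu_n$. Call such a graph *live* if it has an edge in $D_n$.

Since $D_n$ is not 0-homogeneous, it contains a triple $T_n$ of color 1. Let $e^0_n,e^1_n,e^2_n$ be the pairs in $T_n$. The graphs $L(\emptyset,v(e^l_n))$ are live.

Apply (3.1) in $D_n$ to every sequence of eight live graphs, and let $S_n$ be the union of the resulting sets. Then:

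(4) in any partition of $S_n$ into eight parts, some part contains an $L$-piece of size $\tau_n$ for *every* live $L$.

Indeed, otherwise we could choose for each part a live graph for which it fails, contradicting (3.1) for that sequence.

### (3.3) Completing the proof of (c)

Take limits along a nonprincipal ultrafilter $\mathcal U$ on $\omega$. For $x\in S_n$ and $l<3$, put

$$\sigma_x(l)=\lim_k c(\{x\}\cup e^l_k),\qquad \rho_n(l)=\lim_k c(e^l_n\cup\{a_k\}).$$

By (4) there is $S'_n\subseteq S_n$, on which $\sigma_x$ is constant, that contains an $L$-piece of size $\tau_n$ for every live $L$. Choose $J\in\mathcal U$ and $\sigma,\rho$ such that $\rho_n=\rho$ and $\sigma_x=\sigma$ whenever $n\in J$ and $x\in S'_n$.

**Claim.** *For some $l<3$, $\sigma(l)=\rho(l)=0$.*

*Proof.* Fix $n\in J$. If $\sigma$ were constantly 1, some $\{x\}\cup T_k$ would be 1-homogeneous. If $\rho$ were constantly 1, some $T_n\cup\{a_k\}$ would be 1-homogeneous. So each takes the value 0, and it suffices to show that one of them is constantly 0.

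Suppose $\rho(l)=1$. The set $S'_n$ contains an edge $\{x,x'\}$ of $L(\emptyset,v(e^l_n))$. For $\mathcal U$-almost all $k$ we have $c(x,x',a_k)=1$, and hence, by (2), $c(x,x',z)=1$ for all $z\in Y_k$. If $\sigma(l')=1$ for some $l'$, then $\{x,x'\}\cup e^{l'}_k$ is 1-homogeneous for almost all $k$. So $\sigma$ is constantly 0. ∎

Fix such an $l$, and write $e_n=e^l_n$. We choose $n_0<n_1<\cdots$ in $J$, and $B_i\in\mathcal B_{n_i}$ with $B_i\subseteq S'_{n_i}$, so that:

(5) the following values do not depend on $x\in B_i$: $c(\{x\}\cup e_k)$ for $k>n_i$, and $c(x,y,a_k)$ for $n_i<j<k$ and $y\in Y_j$.

At stage $i$, let $B=\bigcup_{i'<i}B_{i'}$. By (5) and the Claim, we can choose $n=n_i\in J$, above the earlier choices, such that

(6) $c(\{x\}\cup e_n)=0$ for all $x\in B$, and $c(e_{n_{i'}}\cup\{a_n\})=0$ for all $i'<i$.

Then $e_n$ is an edge of $L=L(B,v(e_n))$, so $L$ is live. Hence $S'_n$ contains an $L$-piece of size $\tau_n$. By (3), requirement (5) concerns only countably many binary values. By CH they are constant on a subset of the piece of size $\tau_n$. Use (1) to choose $B_i$ inside that subset.

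Now consider the triples from $\bigcup_iB_i$.

- A triple inside $B_i$ has color 0, since $B_i$ is a piece.
- A triple with two points in $B_i$ and one in an earlier set has color 0, by the definition of $L$.
- If $x,x'\in B_i$ and $z\in B_j$ with $i<j$, then by (2) and (6),
$$c(x,x',z)=c(x,x',a_{n_j})=c(e_{n_i}\cup\{a_{n_j}\})=0 .$$
- If $x\in B_i$, $y\in B_j$ and $z\in B_m$ with $i<j<m$, then $c(x,y,z)=c(x,y,a_{n_m})$. By (3) and (5), this depends only on $\{i,j,m\}$.

The last case defines a coloring of $[\omega]^3$ with no 1-homogeneous set of size 4. By Ramsey's theorem it has an infinite 0-homogeneous set $I$. Then $\bigcup_{i\in I}B_i$ is 0-homogeneous of size $\aleph_\omega$. This contradiction proves (c).

## §4. THE NEGATIVE RELATION

We return to $V$. The forcing $\mathbf P'$ adds strongly almost disjoint families, and then Cohen subsets of $\omega_1$.

### (4.1) The families

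An *index* is a triple $a=(i,j,x)$ with $1\le i\le j<\omega$ and $x<\lambda_i$. Distinct indices are *related* if they have the same $i$ and $j$.

A condition of $\mathbf Q$ is a sequence $p=(p_m:m\ge1)$ such that:

- $p_m$ is a function on fewer than $\aleph_m$ indices $a=(i,j,x)$, all with $i\le m\le j$;
- $p_m(a)$ is a subset of $\omega_j$ of size less than $\aleph_m$;
- if $a\in\operatorname{dom}p_m$ and $m<j$, then $a\in\operatorname{dom}p_{m+1}$ and $p_m(a)\subseteq p_{m+1}(a)$.

We put $p\le q$ if, for every $m$, the domain and values of $q_m$ include those of $p_m$, and

$$q_m(a)\cap q_m(b)=p_m(a)\cap p_m(b)\quad\text{for related }a,b\in\operatorname{dom}p_m .$$

**Proposition.** *$\mathbf Q$ preserves cofinalities and forces (C). It adds sets $A_a\subseteq\omega_j$ of size $\aleph_j$, for $a=(i,j,x)$, such that $|A_a\cap A_b|<\aleph_i$ for related $a,b$.*

*Proof.* Countable increasing sequences have unions as upper bounds. Conditions which agree on their common indices are compatible, so GCH gives the $\aleph_{\omega+2}$-c.c. Separating the indices with $i\le k$ from the others gives $\mathbf Q=\mathbf Q_{\le k}\times\mathbf Q_{>k}$, with $|\mathbf Q_{\le k}|=\lambda_k$.

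We verify $(*)_k$. Player I keeps the levels $m\le k$ equal to those of $p$. At the levels $m>k$ he copies Player II's last move, taking unions at limits.

Let $u_\xi$ be the set of indices and ordinals occurring in the levels $m\le k$ of $t_\xi$. Then $|u_\xi|<\aleph_k$. Pass to a set $I$ of size $\aleph_{k+1}$ on which the $u_\xi$ form a $\Delta$-system with root $u$. We may assume that for $a,\alpha\in u$ and $m\le k$, the truth of "$\alpha\in t_{\xi,m}(a)$" does not depend on $\xi\in I$.

For related $a,b\in u$, all the sets $t_{\xi,m}(a)\cap t_{\xi,m}(b)$, with $\xi\in I$ and $m\le k$, lie in one set $Y_{ab}$ of size at most $\aleph_k$. If $j\le k$, take $Y_{ab}=\omega_j$. If $j>k$, take $Y_{ab}=t_{\xi_0,k+1}(a)\cap t_{\xi_0,k+1}(b)$, where $\xi_0=\min I$; this intersection cannot grow later. Discard the at most $\aleph_k$ many $\xi$ for which $u_\xi\setminus u$ meets some $Y_{ab}$.

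For remaining $\xi<\zeta$, define $q$ by taking the levels above $k$ from $t_\zeta$, and the pointwise unions of $t_\xi$ and $t_\zeta$ at the other levels. This is a condition, and we check that it extends $t_\xi$.

Let $m\le k$, let $a,b\in\operatorname{dom}t_{\xi,m}$ be related, and suppose $\alpha\in q_m(a)\cap q_m(b)$ but $\alpha\notin t_{\xi,m}(a)$. Then $\alpha\in t_{\zeta,m}(a)$, so $a\in u$ and $\alpha\in u_\zeta\setminus u$. Hence $\alpha\notin u_\xi$, so $\alpha\in t_{\zeta,m}(b)$ and $b\in u$. Thus $\alpha\in Y_{ab}$, which was excluded. The same argument shows that $q$ extends $t_\zeta$. So (1.2) applies.

Let $A_a$ be the union of the sets $p_i(a)$ for $p$ in the generic filter. Given $p$, take any $\alpha<\omega_j$ above all ordinals used by $p$ for $a$ and its relatives. Adding $\alpha$ for $a$ at all levels from $i$ to $j$ gives an extension. So $A_a$ is unbounded in $\omega_j$. The ordering gives $|A_a\cap A_b|<\aleph_i$. The case $j=i$ gives $2^{\aleph_i}\ge\lambda_i$. ∎

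### (4.2) The matrix

Over $V^{\mathbf Q}$, add $H:\omega_\omega\times\omega_\omega\to2$ by countable partial functions, and let $\mathbf P'$ be the two-step iteration. The second step is $\sigma$-closed, $\aleph_2$-c.c. and of size $\aleph_{\omega+1}$. So cofinalities and (C) are preserved.

For $1\le i<j$, $x<\lambda_i$ and $\delta<\omega_j$, let $\psi_{i,j}(x,\delta)$ be the $\delta$-th element of $A_{(i,j,x)}$, and put

$$F_{i,j}(x,\delta)=H(\delta,\psi_{i,j}(x,\delta)).$$

**Lemma.** *In $V^{\mathbf P'}$, if $B\subseteq\lambda_i$ has size $\aleph_1$, then $F_{i,j}(\cdot,\delta)$ is constant on $B$ for at most $\aleph_i$ many $\delta$.*

*Proof.* By almost disjointness, $\psi_{i,j}(\cdot,\delta)$ is injective on $B$ for all but at most $\aleph_i$ many $\delta$. By the chain condition, $B$ lies in the extension of $V^{\mathbf Q}$ by $H\restriction(E\times\omega_\omega)$, for some $E\in V^{\mathbf Q}$ of size $\aleph_1$. For $\delta\notin E$, the function $H(\delta,\cdot)$ is generic over that model. It is therefore nonconstant on each uncountable set in that model. ∎

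### (4.3) The coloring

Work in $V^{\mathbf P'}$. For $i\ge1$ let $Z_i={}^{\omega_i}2$, identified with $\lambda_i$ by a well-ordering $\prec$. The disjoint union of the blocks $Z_i$ has size $\lambda$. For $y\prec y'$ in one block, let $\Delta(y,y')$ be their first point of difference.

Give color 1 to the following triples, and color 0 to all others:

1. triples $y\prec y'\prec y''$ in one block with $\Delta(y,y')=\Delta(y',y'')$;
2. among the triples with $x\in Z_i$ and $y\prec y'$ in $Z_j$, where $i<j$, those for which $y'(\delta)=F_{i,j}(x,\delta)$, where $\delta=\Delta(y,y')$.

**Claim 1.** *There is no 1-homogeneous set of size 4.*

*Proof.* Such a set lies in one block, or has one point in a block and three in a later block.

Suppose $y_1\prec y_2\prec y_3\prec y_4$ lie in one block. The three consecutive pairs have the same first difference $\delta$. Then $\Delta(y_1,y_3)>\delta=\Delta(y_3,y_4)$, so $\{y_1,y_3,y_4\}$ has color 0.

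Suppose $x$ lies in an earlier block than $y\prec y'\prec y''$. Put $\delta=\Delta(y,y')=\Delta(y',y'')$. Then $y'(\delta)\ne y''(\delta)$, so $\{x,y,y'\}$ and $\{x,y',y''\}$ have different colors. ∎

**Claim 2.** *If $Y\subseteq Z_j$ is 0-homogeneous and has infinite regular size $\theta$, then $\Delta$ takes $\theta$ values on $[Y]^2$. In particular $\theta\le\aleph_j$.*

*Proof.* We may assume that $Y$ has order type $\theta$. For $y\prec y'\prec y''$ in $Y$, the values $\Delta(y,y')$ and $\Delta(y',y'')$ differ, so $\Delta(y,y'')$ is their minimum. Hence $\Delta(y,\cdot)$ is nonincreasing on the points after $y$, and has an eventual value $\delta(y)$. By regularity, thin out $Y$ so that $\Delta(y,y')=\delta(y)$ whenever $y\prec y'$. Then 0-homogeneity says that $y\mapsto\delta(y)$ is injective. ∎

Finally, suppose $X$ is 0-homogeneous of size $\aleph_\omega$. By Claim 2, $|X\cap Z_j|\le\aleph_j$ for all $j$, and these cardinals must be unbounded below $\aleph_\omega$. Choose $i$ and $B\subseteq X\cap Z_i$ of size $\aleph_1$. Then choose $j>i$ with $|X\cap Z_j|\ge\aleph_{i+1}$.

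For $y\prec y'$ in $X\cap Z_j$ and $\delta=\Delta(y,y')$, we have $F_{i,j}(x,\delta)=1-y'(\delta)$ for every $x\in B$. By Claim 2, this makes $F_{i,j}(\cdot,\delta)$ constant on $B$ for at least $\aleph_{i+1}$ many $\delta$, contradicting (4.2). Item (d) follows, and with it the Theorem. ∎
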